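# Anisotropy threshold for two-step condensation of interacting lattice bosons

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the trap anisotropy above which $N$ lattice bosons in a cigar-shaped harmonic potential condense in two steps. For the ideal gas, the critical ratio of transverse to axial stiffness is of order $N^{1/2}$. An on-site repulsion $U\gg1/N$ lowers it through three successive power laws, $N^{-1/2}U^{-1}$, $N^{-1/16}U^{-3/8}$ and $N^{-1}U^{-9/4}$. For $U\gg N^{-4/9}$ the first step is not a Bose-Einstein condensation even in an isotropic trap. We prove both the presence of a condensate below the threshold and its absence at the first step above the threshold. In a region containing the whole threshold line we also locate the second step. The proofs apply to the Gibbs state of the Bose-Hubbard Hamiltonian, with no mean-field approximation.

## I. INTRODUCTION

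Bose-Einstein (BE) condensation of trapped atoms [1] is usually a single event, in which the thermal cloud saturates and the excess atoms enter one orbital. Van Druten and Ketterle [2] showed that a very elongated ideal gas behaves differently. Its excess atoms first collect in the transverse ground state, and they enter the overall ground state only at a lower temperature. Related effects in boxes were known earlier [3], and the subject has since been developed as a case of generalized condensation [4]. Ramakumar and Das [5] found numerically, for $10^4$ ideal bosons, that an optical lattice greatly reduces the anisotropy needed. They did not determine how this anisotropy depends on $N$, and they left interactions aside.

Interactions matter here because they destroy phase coherence in two ways. In elongated clouds they lead to a quasicondensate with a fluctuating axial phase, as predicted within hydrodynamic theory by Petrov, Shlyapnikov and Walraven [6]. Its competition with ideal-gas condensation was analysed in Ref. [7]. At high filling, a lattice gas can also lose coherence between neighbouring sites, like an XY magnet [8]. For the combined lattice and trap, the ideal-gas saturation temperature [9] and mean-field corrections [10] are known. Rigorous results at positive temperature include the trapped continuum gas in the Gross-Pitaevskii limit, where there is one step [11], and recently the homogeneous dilute hard-sphere gas [12]. These works do not give the anisotropy at which the two steps separate for interacting lattice bosons.

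In this paper we find that anisotropy as a function of $N$ and $U$. The first step turns out to be unaffected by the repulsion to leading order. Whether it produces a condensate is decided by a single further temperature $T_\phi$. The two scales entering $T_\phi$ are those suggested by Refs. [6] and [8]. We prove that for trapped lattice bosons they give a criterion which is both necessary and sufficient, and we derive the threshold from it.

Section II defines the model, treats the ideal gas and states the results for $U>0$. Section III deals with the first step. Sections IV and V prove the absence of a condensate above $T_\phi$ and its presence below $T_\phi$. Section VI concludes.

## II. TWO-STEP CONDENSATION OF IDEAL AND INTERACTING LATTICE BOSONS

### A. Ideal lattice bosons in an anisotropic harmonic potential

We consider bosons on $\mathbb Z^3$ with Hamiltonian

$$H=-t\sum_{\langle xy\rangle}(a_x^\dagger a_y+a_y^\dagger a_x)+\sum_xV_xn_x+\frac U2\sum_xn_x(n_x-1),\qquad V_x=x_1^2+A(x_2^2+x_3^2).\tag{1}$$

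The axial stiffness is the unit of energy, $A\ge1$ is the anisotropy, $t>0$ is fixed, and $\beta=1/T$. As in Ref. [5], the ensemble is grand canonical, with $\mu$ fixed by $\langle\mathcal N\rangle=N$, where $\mathcal N=\sum_xn_x$. Let $\gamma_{xy}=\langle a_x^\dagger a_y\rangle$ and $\rho_x=\gamma_{xx}$. The condensate number is the largest eigenvalue, $N_0=\|\gamma\|$.

All limits are $N\to\infty$, and $A$, $U$, $T$ may depend on $N$. We pass to subsequences when convenient. The letters $c,C$ denote positive constants independent of $N$, and $a\asymp b$ means $cb\le a\le Cb$.

Let $g_p(z)=\sum_{j\ge1}z^j/j^p$ and $\zeta=g_{3/2}(1)$. The saturation temperature [9] is

$$T_1=\pi^{-1}(NA/\zeta)^{2/3}.\tag{2}$$

Let a prime denote omission of the axis $x_2=x_3=0$. For $T/A\to\infty$ and $z\le1$,

$${\sum_x}'\frac1{z^{-1}e^{\beta V_x}-1}=N\Big(\frac T{T_1}\Big)^{3/2}\Big[\frac{g_{3/2}(z)}{\zeta}+o(1)\Big].\tag{3}$$

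This is a Riemann sum in the variable $u=\beta^{1/2}(x_1,A^{1/2}x_2,A^{1/2}x_3)$. On the unit cube centred at an off-axis site $x$, the potential is at most $4V_x$. The summand is therefore dominated by the integrable function $(e^{cu^2}-1)^{-1}$. The same domination bounds the sum by $CN(T/T_1)^{3/2}$ at every temperature.

**Theorem 1.** *Let $U=0$, $1\le A\le N$ and $T/T_1\to\tau\in(0,1)$. The population $N_{1D}$ of the transverse ground state satisfies $N_{1D}/N\to1-\tau^{3/2}$. If $A/N^{1/2}\to0$, then $N_0/N\to1-\tau^{3/2}$. If $A/N^{1/2}\to\infty$, then $N_0/N\to0$.*

*Proof.* The one-dimensional Hamiltonian with stiffness $k\ge1$ differs from multiplication by $kj^2$ by an operator of norm $2t$. Its excitation energies can thus be labelled $\epsilon_j(k)$, $j\in\mathbb Z$, with $\epsilon_0=0$ and $|\epsilon_j-kj^2|\le4t$. The ground state is nondegenerate for every $k$, so also $\epsilon_j\ge ckj^2$.

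The argument for Eq. (3) now gives $N-N_{1D}=N\tau^{3/2}g_{3/2}(z)/\zeta+o(N)$, where $z$ is the fugacity measured from the ground level. If $z$ stayed away from 1, we would have $N_{1D}=O(T^{1/2})=o(N)$, which contradicts $\tau<1$. Hence $z\to1$, and the first claim follows.

Next, $T/N\asymp(A^2/N)^{1/3}$ and

$$N_{1D}-N_0\le T\sum_{j\ne0}\epsilon_j(1)^{-1}\le CT.$$

This proves the second claim.

Finally, suppose $T/N\to\infty$ and $N_0\ge cN$. The occupation $N_j$ of axial level $j$ obeys $1+1/N_j=(1+1/N_0)e^{\beta\epsilon_j}$, with $\beta\epsilon_j=o(1/N)$. Then $N_j/N_0\to1$ for every fixed $j$, which is impossible. ∎

For comparison, equating the two temperatures of Ref. [2] gives a threshold of order $N^2/(\ln N)^3$ without a lattice. Theorem 1 thus quantifies the reduction observed in Ref. [5].

### B. Interacting lattice bosons in an anisotropic harmonic potential

From now on we assume

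$$1\le A\le N^{1/2},\qquad U\le C,\qquad UN\to\infty.\tag{4}$$

Define

$$\mu_0=\min\{(UN)^{2/3},(UNA)^{2/5}\},\qquad R=\mu_0^{1/2},\qquad R_\perp=\max\{1,(\mu_0/A)^{1/2}\}.$$

These are the scales of the Thomas-Fermi chemical potential and radii. They satisfy $UN=\mu_0RR_\perp^2$. The phase-ordering scale is

$$T_\phi=\min\{\mu_0/U,\;N/\mu_0\}.\tag{5}$$

The first entry is the central filling, which sets the coupling between neighbouring phases. The second is the energy of a phase twist along the whole cloud.

We call the set of sites with $V_x<\mu$ the *core*, and write $N_c$ for its mean population.

**Theorem 2.** *Assume (4), $T\ge\mu_0$ and $T/T_1\to\tau\in[0,\infty)$.*

*(a) The core has $O(RR_\perp^2)=o(N)$ sites, and*

$$\frac{N_c}N\to(1-\tau^{3/2})_+,\qquad\frac{\langle H\rangle}{NT_1}\to\frac{3\tau^{5/2}g_{5/2}(z)}{2\zeta}.$$

*Here $z=1$ for $\tau\le1$, and $\tau^{3/2}g_{3/2}(z)=\zeta$ otherwise.*

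*(b) If $T/T_\phi\to\infty$, then $N_0/N\to0$.*

*(c) If $T/T_\phi\to0$, $\tau<1$ and*

$$T\ge(UN+AR)(\ln N)^{11},\tag{6}$$

*then $N_0/N\to1-\tau^{3/2}$.*

The limiting energy in (a) is that of the uniform ideal gas. The specific heat per particle, averaged over any fixed interval of $\tau$, therefore converges to the corresponding average of the ideal-gas curve. That curve has its cusp at $T_1$, whether or not a condensate forms there.

### C. The anisotropy threshold

Define

$$A_c=\begin{cases}N^{-1/2}U^{-1},&U\le N^{-7/10},\\ N^{-1/16}U^{-3/8},&N^{-7/10}\le U\le N^{-1/2},\\ N^{-1}U^{-9/4},&U\ge N^{-1/2}.\end{cases}\tag{7}$$

**Theorem 3.** *Assume (4), and let $T/T_1\to\tau\in(0,1)$, so that $N_c/N\to1-\tau^{3/2}$. Then*

$$\frac{N_0}N\to\begin{cases}1-\tau^{3/2},&\text{if }A/A_c\to0,\\0,&\text{if }A/A_c\to\infty.\end{cases}$$

*Proof.* Since $\mu_0\le C(NA)^{2/5}=o(T_1)$, Theorem 2 applies. Substitution shows that $A_c$ solves $(NA)^{2/3}=T_\phi$. As a function of $A>0$, the ratio $T_1/T_\phi$ has logarithmic derivative between $4/15$ and $16/15$. It therefore tends to $0$ or $\infty$ together with $A/A_c$.

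It remains to check (6) when $T_1\le T_\phi$. From $T_1\le(UNA)^{2/5}/U$ we get $U\le C(NA)^{-4/9}$, so $UN\le CN^{-1/9}T_1$. From $T_1\le N/R^2$ we get $AR\le CN^{-1/2}T_1$. ∎

The function $A_c$ is continuous, and at $U=1/N$ it joins the threshold $N^{1/2}$ of Theorem 1. On its first branch the core occupies a bounded number of chains. On the second, the core is three-dimensional and loses coherence along its axis. On the third, coherence is lost from site to site. This last branch reaches $A_c=1$ at $U=N^{-4/9}$.

Suppose now that $U\le N^{-2/5-\eta}$ and $UA\le N^{-\eta}$ for some $\eta>0$. For small $\eta$, this region contains the whole threshold line. In it,

$$\frac{UN}{T_\phi}\le\max\{U^{8/5}N^{3/5},\,U^{5/3}N^{2/3}\}$$

is bounded by a negative power of $N$. The same holds for $AR/T_\phi$, which equals $UA$ if $A>\mu_0$ and is at most $UN/T_\phi$ otherwise. The right side of (6) is then $o(T_\phi)$. For $A\gg A_c$, parts (b) and (c) thus locate the second step at $T\asymp T_\phi\ll T_1$.

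## III. FORMATION OF THE CORE

In this section we prove Theorem 2(a). The assumptions imply

$$T\le CN,\qquad UT=o(\mu_0^2).\tag{8}$$

Indeed, $UT_1/\mu_0^2$ is of order $(UN)^{-1/3}(A^2/N)^{1/3}$ or $U^{1/5}(NA)^{-2/15}$, according to which entry defines $\mu_0$.

We first set $t=0$. Let $\nu(e)$ be the mean of the distribution proportional to $\exp\{-\beta[Un(n-1)/2+en]\}$ on $n\ge0$. This is a truncated discrete Gaussian of width $(T/U)^{1/2}\to\infty$. Hence

$$|\nu(e)-(-e)_+/U|\le C(T/U)^{1/2}.$$

For $e>0$ we also have $\nu(e)\le(e^{\beta e}-1)^{-1}$, with equality in the limit $\beta U\to0$ at fixed $\beta e$.

Take any sequence $\mu\le C_1\mu_0$, with $C_1$ fixed. Call a site *inner* if $V_x\le4C_1\mu_0$. We divide $N_{\rm at}(\mu)=\sum_x\nu(V_x-\mu)$ into three parts.

- There are $O(RR_\perp^2)$ inner sites. By (8), they contribute $F(\mu)/U+o(N)$, where $F(\mu)=\sum_x(\mu-V_x)_+$.
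- The other sites on the axis contribute at most $CT/R=o(N)$.
- The remaining sites have $V_x-\mu\ge V_x/2$, so the domination used for Eq. (3) applies. They contribute $o(N)$ if $\tau=0$. If $\tau>0$, then $\beta\mu_0$, $\beta U$ and $\beta A$ all tend to zero, and dominated convergence applies.

With $z=e^{\beta\min(\mu,0)}$ we obtain

$$N_{\rm at}(\mu)=F(\mu)/U+N\tau^{3/2}g_{3/2}(z)/\zeta+o(N).\tag{9}$$

For $\mu\ge1$ we have $F(\mu)\asymp\mu^{3/2}(1+\mu/A)$, so $F(\mu_0)\asymp UN$. A shift of $\mu$ by $O(R)$ changes (9) by $o(N)$, since $R=o(\mu_0)$ and $\beta R\to0$.

We now restore the hopping. Let $\Xi[h]$ be the partition function with chemical potentials $\mu+h_x$. The hopping term lies between $\pm6t\mathcal N$, so

$$\Xi_{\rm at}[h-6t]\le\Xi[h]\le\Xi_{\rm at}[h+6t].$$

For any set $D$ of sites, convexity of $\ln\Xi$ gives

$$\sum_{x\in D}\rho_x\le\frac TR\ln\frac{\Xi[R1_D]}{\Xi[0]}\le\sum_{x\in D}\nu(V_x-\mu-R-6t)+\frac{12t}RN_{\rm at}(\mu+6t).$$

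The shift $-R1_D$ gives the matching lower bound. Both bounds are uniform in $D$, and therefore

$$\sum_x|\rho_x-\nu(V_x-\mu)|=o(N).\tag{10}$$

This argument is unchanged if a further one-body term of bounded norm is added to $H$.

Equations (9) and (10), applied at a large multiple of $\mu_0$, show that the true chemical potential is at most $C\mu_0$. The number equation then gives

$$\frac{F(\mu)}{UN}\to(1-\tau^{3/2})_+,\tag{11}$$

together with the stated limit of $z$. In particular $\mu\asymp\mu_0$ when $\tau<1$. Since $N_c=F(\mu)/U+o(N)$, the first limit in (a) follows.

We also record that $\langle e^{\beta R\mathcal N}\rangle=\Xi[R]/\Xi[0]\le e^{2\beta RN}$, where $\beta RN\to\infty$. Hence

$$\langle\mathcal N^2\rangle\le CN^2.\tag{12}$$

For the energy, consider the convex function

$$P(s)=\frac T{NT_1}\ln{\rm Tr}\,e^{-\beta(sH-\mu\mathcal N)},\qquad\tfrac12\le s\le2.$$

Removing the hopping changes $T\ln{\rm Tr}$ by $O(N)$. The inner sites contribute $O(RR_\perp^2(\mu_0^2/U+T\ln N))$, and the rest of the axis contributes $O(T^{3/2})$. All of these are $o(NT_1)$. The remaining Riemann sum gives $P(s)\to s^{-3/2}\tau^{5/2}g_{5/2}(z)/\zeta$. Convexity implies convergence of $-P'(1)=\langle H\rangle/(NT_1)$, which completes the proof of (a).

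## IV. LATTICE BOSONS ABOVE THE PHASE-ORDERING TEMPERATURE

In this section we prove Theorem 2(b). We begin with a pointwise bound on the density.

Expand in eigenstates of $H-\mu\mathcal N$ and use $v\ge1-e^{-v}$. This gives a weak form of the energy-entropy inequality [13],

$$\beta\langle a_x^\dagger[H-\mu\mathcal N,a_x]\rangle\ge\langle a_x^\dagger a_x-a_xa_x^\dagger\rangle=-1.$$

Evaluating the commutator, and using $\langle n_x^2\rangle\ge\rho_x^2$ and $|\gamma_{xy}|\le(\rho_x\rho_y)^{1/2}$, we find

$$U\rho_x^2+(V_x-\mu-U)\rho_x\le T+t\sum_{y\sim x}(\rho_x\rho_y)^{1/2}.\tag{13}$$

At a site where $\rho$ is largest, (13) and (8) give $\max_x\rho_x\le C\mu_0/U$.

We next apply the Bogoliubov inequality [14],

$$|\langle[X,Y]\rangle|^2\le\frac\beta2\langle YY^\dagger+Y^\dagger Y\rangle\,\langle[[X,H],X^\dagger]\rangle,$$

to two choices of number-conserving operators. For a normalized orbital $f$, write $a(f)=\sum_x\bar f_xa_x$ and $n_f=a^\dagger(f)a(f)$.

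### A. Phase fluctuations of single sites

Take $X=n_x$ and $Y=a_x^\dagger a(f)$, with $f$ real. Then

$$\langle[X,Y]\rangle=(\gamma f)_x-\rho_xf_x,\qquad\langle[[X,H],X]\rangle\le t\sum_{y\sim x}(\rho_x+\rho_y),$$

$$YY^\dagger+Y^\dagger Y=a_x^\dagger n_fa_x+a^\dagger(f)n_xa(f)+n_x+n_f.$$

Summed over all $x$, the first three terms of the last expression equal $2n_f(\mathcal N-1)+\mathcal N$.

Let $\rho_D$ be the largest density on a set $D$ and its neighbours. Summing the inequality over $x\in D$ and using (12), we get

$$\|1_D\gamma\|\le\rho_D+CN[\beta(\rho_D+1)]^{1/2}.\tag{14}$$

Take $D=\mathbb Z^3$, and note that $\mu_0/U=o(N)$. Then $N_0/N\to0$ whenever $UT/\mu_0\to\infty$.

### B. Phase fluctuations along the axis

Take $X=\sum_xu_xn_x$ with $u_x=e^{ipx_1}$, and $Y=a^\dagger(g)a(f)$ with $f,g$ normalized. Now $\langle[X,Y]\rangle=(f,[\gamma,u]g)$, and the double commutator is at most $2tp^2N$. Hence

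$$\|\bar u\gamma u-\gamma\|\le CN(\beta N)^{1/2}|p|.$$

Average over a centred Gaussian $p$ of variance $\ell^{-2}$. This turns $\bar u\gamma u$ into the matrix $\gamma_{xy}e^{-(x_1-y_1)^2/2\ell^2}$. The Schur test with weights $\rho_x^{1/2}$ then gives

$$N_0\le\sup_{x_1}\sum_y\rho_ye^{-(x_1-y_1)^2/2\ell^2}+\frac{CN(\beta N)^{1/2}}{\ell}.$$

Choose $\ell=\delta R$, with $\delta>0$ fixed. The inner sites contribute at most $C\ell R_\perp^2\mu_0/U=C\delta N$ to the sum.

By (10), the other sites contribute $o(N)$. For $\tau=0$ their entire population is $o(N)$. For $\tau>0$ the off-axis density is dominated by a fixed integrable function of the rescaled position, and the rescaled width $\ell/T^{1/2}$ vanishes. Therefore

$$\frac{N_0}N\le C\delta+\frac C\delta\Big(\frac N{\mu_0T}\Big)^{1/2}+o(1).$$

So $N_0/N\to0$ whenever $\mu_0T/N\to\infty$. Together with Sec. IV A and Eq. (5), this proves (b).

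## V. LATTICE BOSONS BELOW THE PHASE-ORDERING TEMPERATURE

In this section we prove Theorem 2(c). We first obtain a coherence bound for the classical XY model in a tube. We apply it to a classical field describing the core, and then transfer the result to the Bose gas.

### A. Phase order in a narrow tube

The XY model has weight $\exp\sum_{\langle xy\rangle}J_{xy}\cos(\theta_x-\theta_y)$, with $J_{xy}\ge0$. We use three known facts.

1. The correlation $\langle\cos(\theta_x-\theta_y)\rangle$ increases with each coupling [15].
2. Inserting arbitrary phases, so that the bond terms become $\cos(\theta_i-\theta_j+\omega_{ij})$, cannot increase this correlation [16]. Since a rotation of $\theta_x$ can be absorbed in $\omega$, it follows that $|\langle e^{i(\theta_x-\theta_y)}\rangle_\omega|\le\langle\cos(\theta_x-\theta_y)\rangle_0$.
3. Let all couplings equal $K$, and let the $\omega_{ij}$ be independent with density proportional to $e^{K\cos\omega}$. Under the combined disorder and thermal average, the variables $\theta_i-\theta_j+\omega_{ij}$ are independent with that same density (Ref. [17], Lemma 2.1).

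The use of these facts with random paths is due to Garban and Spencer [17], following Ref. [18]. The paths below adapt the unpredictable walks of Ref. [19] to a tube.

**Lemma.** *Let $x$ and $y$ differ by $L$ in one coordinate and agree in the other two. Suppose that $J\ge K$ on all bonds of the square tube of half-width $W\ge0$ around the segment joining them. Then*

$$1-\langle\cos(\theta_x-\theta_y)\rangle\le\frac CK\Big[1+\frac L{(1+W)^2}\Big].$$

*Proof.* By fact 1, we may keep only the tube, with $J=K$. We may also assume that the right side is less than 1 and that $C$ is large. Then $\lambda=\mathbb E e^{i\omega}=I_1(K)/I_0(K)\ge1-1/K$.

For a random self-avoiding path $\Gamma$ from $x$ to $y$ in the tube, put

$$Z(\omega)=\mathbb E_\Gamma\Big[\lambda^{-|\Gamma|}\exp\Big(i\sum_{(ij)\in\Gamma}\omega_{ij}\Big)\Big].$$

Fact 3 gives $\mathbb E[Z\langle e^{i(\theta_x-\theta_y)}\rangle_\omega]=1$. Independence of the phases gives $\mathbb E|Z|^2\le\mathbb E\lambda^{-2|\Gamma\cap\Gamma'|}$. Here $\Gamma'$ is an independent copy of $\Gamma$, and $|\Gamma\cap\Gamma'|$ counts common bonds. By fact 2 and the Schwarz inequality,

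$$\langle\cos(\theta_x-\theta_y)\rangle\ge\big(\mathbb E\lambda^{-2|\Gamma\cap\Gamma'|}\big)^{-1/2}.\tag{15}$$

If $W<2$, the straight path proves the lemma.

Otherwise, for each $j\ge0$ with $2^{3j/4}\le W$, let $\xi_j$ be a continuous piecewise linear function with nodes $2^j\mathbb Z$. At nodes in $(0,L-2^j]$ its values are independent and uniform in $[-w_j,w_j]$, where $w_j=2^{3j/4}/16$. At all other nodes it vanishes. The functions $\xi_j$ are independent of one another.

The sum $\xi=\sum_j\xi_j$ vanishes at $0$ and $L$, is bounded by $W/6$, and has slope less than 1. Let $\tilde\xi$ be an independent copy. Measuring positions from $x$, join the successive points $(v,\lfloor\xi(v)\rfloor,\lfloor\tilde\xi(v)\rfloor)$, $v=0,\dots,L$, by one axial bond followed by at most two transverse bonds. This defines $\Gamma$.

Let $E_v$ be the event that both transverse functions of $\Gamma$ are within 3 of those of $\Gamma'$ at $v$. Then $|\Gamma\cap\Gamma'|\le3I$, where $I=\sum_{v=1}^L1_{E_v}$.

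Fix $u\ge0$ and condition, for each $j$, on all node values at positions less than $u+2^j$. This determines $E_1,\dots,E_u$. For $v>u$, put $d=\min(v-u,L-v)$.

If $2^{j+1}\le d$, the node of $\xi_j$ nearest to $v$ is random and has not been conditioned on. It enters $\xi(v)$ with weight at least $1/2$. The same holds for $\tilde\xi$. The conditional probability of $E_v$ is therefore at most $36/w_j^2$. With the largest admissible $j$, it is at most

$$C[(1+d)^{-3/2}+W^{-2}].$$

This bound is trivially valid for $d\le1$ as well.

The sum over $v>u$ is at most $M=C(1+L/W^2)$, uniformly in $u$. Iterating gives $\mathbb E\binom Im\le M^m$. Hence $\mathbb E(1+\alpha)^I\le(1-\alpha M)^{-1}$ when $\alpha M<1$. Take $\alpha=\lambda^{-6}-1\le C/K$ and use (15). ∎

### B. The classical field in the core

Let $\Lambda$ be the box

$$|x_1|\le\lceil R\ln^2N\rceil,\qquad|x_2|,|x_3|\le\lceil R_\perp\ln^2N\rceil.$$

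Condition (6) gives

$$\beta|\Lambda|\max_\Lambda V\le C\beta(UN+AR)\ln^{10}N\to0.\tag{16}$$

Restrict $H-\mu\mathcal N$ to $\Lambda$ and replace $a_x$ by a complex number $\varphi_x$ in its normal-ordered form. Call the result $\mathcal H(\varphi)$. Put

$$\varphi_x=(r_x/U)^{1/2}e^{i\theta_x},\qquad b_x=\mu-V_x,\qquad S=UT.$$

The classical Gibbs measure $\langle\cdot\rangle_{\rm cl}$ then has density proportional to

$$\exp\Big\{-\frac1S\sum_x\Big(\frac{r_x^2}2-b_xr_x\Big)+\frac{2t}S\sum_{\langle xy\rangle}(r_xr_y)^{1/2}\cos(\theta_x-\theta_y)\Big\}\tag{17}$$

with respect to $\prod_xdr_x\,d\theta_x$. Recall that $\mu\asymp\mu_0\to\infty$. Since $N/\mu_0=(\mu_0/U)R_\perp^2/R$, the hypothesis $T/T_\phi\to0$ reads

$$\frac S\mu\Big(1+\frac R{R_\perp^2}\Big)\to0.\tag{18}$$

We first control the amplitudes. Replace $b_x$ by $b_x+h_x$, with $h_x\ge0$. Integration by parts in $r_x$ gives

$$\langle r_x^2\rangle=S+(b_x+h_x)\langle r_x\rangle+t\sum_{y\sim x}\langle(r_xr_y)^{1/2}\cos(\theta_x-\theta_y)\rangle.$$

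At a site where $\langle r_x\rangle$ is largest, this implies $\langle r_x\rangle\le\mu+\max h+6t+S^{1/2}$. Integrating in $h$, we obtain for large $N$

$$\Big\langle\exp\Big(\sum_x\frac{h_xr_x}S\Big)\Big\rangle_{\rm cl}\le\exp\Big[\frac{2\mu+\max h}S\sum_xh_x\Big].\tag{19}$$

The choice $h=\mu$ at a single site shows that $r_x>4\mu$ has probability at most $e^{-\mu^2/S}$.

Suppose that $r\le4\mu$ at a core site $x$ and at its neighbours. The hopping terms involving $x$ then contribute at most $48t\mu/S$ in absolute value to the exponent in (17). The remaining weight of $r_x$ is a Gaussian of mean $b_x\in(0,\mu]$ and variance $S$. For fixed small $\delta>0$, it follows that

$${\rm Prob}(|r_x-b_x|>\delta\mu/8)\le Ce^{-c\delta^2\mu^2/S}.$$

There are $O(\mu^{3/2})$ core sites, and $\mu^2/S\ge\mu$. So, with probability tending to one,

$$|r_x-b_x|\le\delta\mu/8\quad\text{throughout the core.}\tag{20}$$

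Now condition on amplitudes satisfying (20). The phases then form an XY model. Let $x$ be a site with $b_x\ge\delta\mu$, and join the origin to $x$ by three axis-parallel segments, changing one coordinate at a time. Along them $b\ge\delta\mu$.

In the surrounding tubes of half-width $W=\delta(\mu/A)^{1/2}/8$, the quantity $V^{1/2}$ increases by at most $\delta\mu^{1/2}/4$. Hence $b\ge\delta\mu/4$ in these tubes, and the couplings there are at least $K=t\delta\mu/(4S)$. Moreover $L\le CR$ and $1+W\ge c\delta R_\perp$.

The Lemma, the triangle inequality for $|e^{i\theta}-e^{i\theta'}|$, and (18) give

$$\langle1-\cos(\theta_x-\theta_0)\rangle\to0,\tag{21}$$

uniformly in such $x$ and in the amplitudes.

Let $f_x=[(b_x)_+/F]^{1/2}$, with $F=F(\mu)$, be the normalized Thomas-Fermi orbital. Then

$${\rm Re}\,e^{-i\theta_0}(f,\varphi)=(UF)^{-1/2}\sum_{\rm core}(b_xr_x)^{1/2}\cos(\theta_x-\theta_0).$$

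The core has $O(F/\mu)$ sites, and $|(b_xr_x)^{1/2}-b_x|\le|r_x-b_x|$. Sites with $b_x<\delta\mu$ therefore contribute $O(\delta F)$ to the sum. By (20), (21) and Markov's inequality, the whole sum is at least $(1-C\delta)F$ with probability tending to one. Since $\delta$ is arbitrary, Eq. (11) gives, for every fixed $s>0$,

$$\limsup\big\langle e^{-2s|(f,\varphi)|^2/N}\big\rangle_{\rm cl}\le e^{-2s(1-\tau^{3/2})}.\tag{22}$$

### C. Condensation of the Bose gas

Add the term $(sT/N)n_f$ to $H$, keeping $\mu$ fixed. Denote the resulting partition function by $\Xi_s$ and the density by $\rho^s$. The Peierls-Bogoliubov inequality gives

$$\frac{sN_0}N\ge\frac{s\langle n_f\rangle}N\ge\ln\frac{\Xi_0}{\Xi_s}.\tag{23}$$

We first separate $\Lambda$ from the thermal cloud. By (8), the added one-body term has bounded norm. Hence $\sum_x\rho_x^s\le2N$, by the remark after (10).

Inequality (13) holds for $\rho^s$ wherever $f_x=0$. Outside the box of half the size of $\Lambda$, we have $V_x\ge\frac14\mu_0\ln^4N$, and (13) implies

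$$\rho_x^s\le\frac{8T}{\mu_0\ln^4N}+\frac12\max_{y\sim x}\rho_y^s.$$

Iterating $\lfloor\frac13\ln^2N\rfloor$ times gives

$$\rho_x^s\le\frac{17T}{\mu_0\ln^4N}\tag{24}$$

for large $N$, on the boundary of $\Lambda$ and outside it.

At most $CRR_\perp\ln^4N\le C\mu_0\ln^4N$ bonds leave $\Lambda$. In the perturbed state, their total hopping energy is thus at most $C_2T$ in absolute value, with $C_2$ independent of $s$. In the state with these bonds removed, their mean energy is zero by particle conservation on each side. Two further applications of the Peierls-Bogoliubov inequality yield

$$\Xi_0\ge\Xi_0^\Lambda\,\Xi^{\rm out},\qquad\Xi_s\le e^{C_2}\,\Xi_s^\Lambda\,\Xi^{\rm out}.\tag{25}$$

Inside $\Lambda$ we use the Berezin-Lieb inequalities [20], which also underlie derivations of classical field theories from Bose gases [21]. They bound a partition function from below and above by the integrals $\int e^{-\beta(\cdot)}\prod_xd^2\varphi_x/\pi$ of its normal-ordered and antinormal-ordered symbols, respectively.

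The normal-ordered symbol at $s=0$ is $\mathcal H$. The antinormal-ordered symbol at general $s$ is

$$\mathcal H+\frac{sT}N\big(|(f,\varphi)|^2-1\big)-2\sum_xr_x+U|\Lambda|-\sum_{x\in\Lambda}(V_x-\mu).$$

By (16) and the Schwarz inequality,

$$\frac{\Xi_s^\Lambda}{\Xi_0^\Lambda}\le e^{o(1)}\big\langle e^{4\beta\sum_xr_x}\big\rangle_{\rm cl}^{1/2}\big\langle e^{-2s|(f,\varphi)|^2/N}\big\rangle_{\rm cl}^{1/2}.$$

By (19) with $h\equiv4U$, the first average is at most $e^{C\beta|\Lambda|\mu}$, which tends to 1. Combining (22), (23) and (25), we find

$$\liminf\frac{N_0}N\ge1-\tau^{3/2}-\frac{C_2}s.$$

Letting $s\to\infty$ gives the required lower bound.

For the upper bound, take $D=\mathbb Z^3\setminus\Lambda$ in (14), and use (24) with $s=0$. This gives $\|1_D\gamma\|=o(N)$. Since $\beta\max_\Lambda V\to0$, the estimates of Sec. III give $\sum_\Lambda\rho_x=N_c+o(N)$. Therefore

$$N_0\le\sum_{x\in\Lambda}\rho_x+2\|1_D\gamma\|=N_c+o(N).$$

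This completes the proof of Theorem 2. ∎

## VI. CONCLUSIONS

We have determined the order of magnitude of the anisotropy that separates one-step from two-step condensation of lattice bosons. It is $N^{1/2}$ for the ideal gas, and it falls according to Eq. (7) as the repulsion grows. Below the threshold, essentially all the atoms that leave the thermal cloud enter one orbital. Above it, the same fraction forms a core, with the same limiting energy, but no orbital is macroscopically occupied until $T$ is of order $T_\phi$ or lower.

For $U\gg N^{-4/9}$ no anisotropy is needed. For example, with fixed $U>0$ in an isotropic trap, the core forms at $T_1\asymp N^{2/3}$ and there is no condensate for $N^{2/5}\ll T\le CT_1$.

The threshold theorem holds throughout the range (4), but some questions about the second step remain. Our proof that a condensate appears below $T_\phi$ needs condition (6). It covers the region $U\le N^{-2/5-\eta}$, $UA\le N^{-\eta}$, but not, for instance, a fixed $U$. We have not computed the condensate fraction at $T\asymp T_\phi$, nor treated the window in which $UN$ is positive and bounded.
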